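\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ow}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\pr}{\mathrm{pr}}

\title{The $\varepsilon$-cycles of compatible systems}
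\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the characteristic $\varepsilon$-cycle of an $\ell$-adic complex in positive characteristic is the characteristic cycle of an explicit constructible function, built from determinants of stalks, tame nearby cycles and Gauss sums. This function exists on any variety and commutes with proper pushforward. We deduce a necessary and sufficient local condition for two complexes to have universally the same $\varepsilon$-cycles, and independence of $\ell$ for the $\varepsilon$-cycles of arbitrary compatible systems. For the systems of geometric origin considered by Guignard, we determine the group of coefficients which occur.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
A theorem of Deligne, published by Illusie in \cite{Il81}, states that the Euler characteristic of a lisse sheaf depends only on its rank and on its wild ramification at infinity. Saito and Yatagawa \cite{SY17} proved the same for the characteristic cycle. Kato \cite{Ka19} made their result local: near a point, the characteristic cycle is determined by the restrictions of the sheaf to the curves through that point. In particular the characteristic cycle is independent of $\ell$ in any compatible system, cf. \cite{LZ19}. We study the corresponding problem for Takeuchi's $\varepsilon$-cycle \cite{Ta19}, which computes the determinant of cohomology modulo roots of unity.

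\subsection{}\label{source}
The closest earlier result is due to Guignard. For a number field $E$, he defines in \cite{Gu21} a triangulated category $M(X,E)$ of families of $\lambda$-adic complexes. Locally on $X$, it is generated by the Tate twists of the families $(Ra_!(\G\otimes_E E_\lambda))_\lambda$, where $a$ is separated of finite presentation and $\G$ is a constructible sheaf of $E$-vector spaces. When $X$ is smooth in characteristic $p$ and $E$ contains a primitive $p$-th root of unity, he shows that the $\varepsilon$-cycles of such a family come from a single cycle \cite[Th. 1.9]{Gu21}. Over a finite field its coefficients lie in $\Q\otimes\Ow_E[p^{-1}]^\times$.

We extend this theorem to all compatible systems, we isolate the exact hypothesis on which it rests, and we find the coefficients which actually occur in $M(X,E)$.

\subsection{}\label{conv}
Throughout, $k_0$ is the perfection of a finitely generated extension of $\mathbb{F}_p$, and $k$ is an algebraic closure of $k_0$. This entails no loss for $M(X,E)$, whose generators descend to such a field. Varieties are separated schemes of finite type, over $k$ unless stated otherwise.

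An \emph{$\ell$-adic complex} on $X$ is an object of $D^b_c(X_1,\Ql)$, where $\ell\ne p$ and $X_1$ is a model of $X$ over a finite extension $k_1$ of $k_0$. We enlarge $k_1$ freely. Each complex comes with a field isomorphism $\Ql\simeq\Cx$, so that different primes can be compared. A \emph{sheaf with finite monodromy} is a constructible sheaf of vector spaces over the discrete field $\Cx$. It defines an $\ell$-adic sheaf for every $\ell$.

We write $\Theta=\Q\otimes_\Z\Cx^\times$ additively, with $[\alpha]$ the class of $\alpha$, and we set $R=\Cx\otimes_\Q\Theta$. Let $W$ be a virtual $\ell$-adic representation of $\Gal(k/k_1)$. Up to a character of finite order, $\det W$ comes from a character of $\Gal(\overline{\mathbb{F}}_p/\mathbb{F}_p)$, cf. \ref{chars}. If the latter sends the geometric Frobenius to $\alpha$, we set $\delta(W)=[\alpha]$. Thus $\delta(\Ql(-1))=[p]$.

Let $\F$ be a complex on a smooth variety $X$ of pure dimension $n$, and let $C\subseteq T^*X$ be a closed cone of pure dimension $n$ containing its singular support \cite{Be16}. The characteristic cycle $\CC(\F)$ has coefficients in $\Z$ \cite[Th. 5.9, 5.18]{Sa17}. We view the coefficients of the $\varepsilon$-cycle $\Ec(\F)$ of \cite{Ta19} in $\Theta$, by means of $\delta$. These are the only cycles supported on $C$ which satisfy the Milnor formulas
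\begin{equation}\label{milnor}
-a(R\Phi_f(\F)_u)=(\CC(\F),df)_u,\qquad -e(R\Phi_f(\F)_u)=(\Ec(\F),df)_u,
\end{equation}
whenever $u$ is an isolated $C$-characteristic point of a function $f$ on an \'etale $X$-scheme. Here $a$ is the total dimension, and $e(V)=\delta(\varepsilon_0(V,d\pi))$ is the class of the local $\varepsilon$-factor, $\pi$ being a uniformizer.

\subsection{}\label{points}
Let $K$ be the fraction field of the henselization of a smooth curve at a closed point. Let $\Kb$ be an algebraic closure, let $I=\Aut(\Kb/K)$, and let $P\subseteq I$ be the wild inertia subgroup. An \emph{inertial point} of $X$ is a pair $(x,\sigma)$, where $\sigma\in I$ fixes $x\in X(\Kb)$. It is \emph{wild} if $\sigma\in P$. Its \emph{centre} is the specialization of $x$ in $X(k)$, when there is one.

By Grothendieck's monodromy theorem, the class of the stalk $\F_x$ can be written uniquely as $\sum_U U\otimes W_U$. Here $U$ runs over the irreducible representations with finite image of the stabilizer of $x$ in $I$, and $W_U$ is a virtual representation of $\Gal(k/k_1)$. We set
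$$
t_\F(x,\sigma)=\sum_U\Tr(\sigma|U)\,\rk(W_U)\in\Cx,\qquad
\delta_\F(x,\sigma)=\sum_U\Tr(\sigma|U)\otimes\delta(W_U)\in R.
$$

\begin{teo}[Th. \ref{criterion}]\label{A}
Let $\F$ be an $\ell$-adic complex and $\F'$ an $\ell'$-adic complex on a variety $X$, and let $x_0\in X(k)$. The following conditions are equivalent.
\begin{enumerate}
\item We have $t_\F=t_{\F'}$ at the inertial points with centre $x_0$, and $\delta_\F=\delta_{\F'}$ at the wild points with centre $x_0$.
\item For any morphism $h:Y\to X$ with $Y$ smooth and any sheaf $\G$ with finite monodromy on $Y$, the cycles $\Ec(h^*\F\otimes\G)$ and $\Ec(h^*\F'\otimes\G)$ agree over a neighbourhood of $h^{-1}(x_0)$.
\end{enumerate}
\end{teo}

\subsection{}\label{compdef}
Let $E\subset\Cx$ be a number field. Consider a family $(\F_\lambda)_\lambda$ of $E_\lambda$-complexes on $X$, indexed by the finite places of $E$ not dividing $p$. We call it \emph{$E$-compatible} if any two of its members extend to a common model of $X$ of finite type over $\mathbb{F}_p$, on which their Frobenius traces at all points with values in finite fields are equal and lie in $E$. For finite $k_0$ this is the usual notion.

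\begin{teo}[Cor. \ref{compatible}]\label{B}
Let $(\F_\lambda)_\lambda$ be any $E$-compatible family on a smooth variety. There is a unique cycle with coefficients in $\Q\otimes\Ow_E[p^{-1}]^\times$ which equals $\Ec(\F_\lambda)$ for every $\lambda$ and every $E$-linear isomorphism $\overline{E}_\lambda\simeq\Cx$.
\end{teo}

\subsection{}\label{formula}
Both theorems come from a formula for the $\varepsilon$-cycle. A \emph{constructible function} on $X$ will mean a function on the wild points of $X$ of the form $\varphi=\sum_i r_it_{\F_i}$, with finitely many $r_i\in R$. For a morphism $b:X\to Y$, and for smooth $X$ respectively, we set
$$
b_!\varphi=\sum_i r_it_{Rb_!\F_i},\qquad \CC(\varphi)=\sum_i r_i\CC(\F_i).
$$
These depend only on $\varphi$, cf. \ref{integral} and \ref{main}.

A \emph{tame character} is a character $\rho$ of finite order of $\varprojlim\mu_m(k)$, with $m$ prime to $p$. We also view it as a character of $I$. Let $\Kc_\rho$ be the Kummer sheaf on $\mathbb{G}_m$ with monodromy $\rho$ at $0$, let $\Lc_\psi$ be a nontrivial Artin--Schreier sheaf, and let
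$$
\gamma(\rho)=\delta\big(H^1_c(\mathbb{G}_m,\Kc_\rho\otimes\Lc_\psi)\big)-\tfrac12[p].
$$
This is the class of a normalized Gauss sum. It depends neither on $\ell$ nor on $\psi$, and $\gamma(1)=-\frac12[p]$. For a function $f$, let $\Psi^\rho_f\F$ be the complex of unipotent nearby cycles of $\F\otimes f^*\Kc_\rho^{-1}$. It vanishes for almost all $\rho$, and we set
$$
\gamma_f(\F)=\sum_\rho\gamma(\rho)\,t_{\Psi_f^\rho\F}.
$$

Given a wild point $(x,\sigma)$, extend scalars to the field $K(x)$, and choose functions $f_1,\dots,f_n$ near $x$ whose only common zero is $x$. Let $\F_i$ be the restriction of $\F$ to the locus $f_1=\dots=f_i=0$, with $\F_0=\F$. We define
\begin{equation}\label{epsdef}
\Gamma(\F)(x,\sigma)=\sum_{i=1}^n\gamma_{f_i}(\F_{i-1})(x,\sigma),\qquad \varepsilon(\F)=\delta_\F-\Gamma(\F).
\end{equation}

\begin{teo}[Prop. \ref{gamma}, Th. \ref{push}, Th. \ref{main}]\label{C}
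Let $\F$ be an $\ell$-adic complex on a variety $X$.
\begin{enumerate}
\item The function $\varepsilon(\F)$ is independent of the choices, and is constructible.
\item For any proper morphism $b:X\to Y$, we have $\varepsilon(Rb_*\F)=b_!\varepsilon(\F)$.
\item If $X$ is smooth, then $\Ec(\F)=\CC(\varepsilon(\F))$.
\end{enumerate}
\end{teo}

\subsection{}
Let $J\subset\Theta$ be the subgroup generated by the classes $\gamma(\rho)$, and let $J_E=J\cap(\Q\otimes E^\times)$. Let $E_0$ be the largest subfield of $E$ which is abelian over $\Q$ and totally split at $p$, and let $r_2(E_0)$ be its number of complex places.

\begin{teo}[Cor. \ref{coefficients}, Prop. \ref{optimal}]\label{D}
For any number field $E$, the $\varepsilon$-cycle of an object of $M(X,E)$, with $X$ smooth over $k_0$, has coefficients in $J_E$. Every element of $J$ occurs for suitable $E$ and $k_0$. For fixed $E$ and $k_0$, the coefficients which occur span $\Q\otimes J_E$, a space of dimension $1+r_2(E_0)$.
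\end{teo}

Thus the coefficients are integral combinations of Gauss sums. For $E=\Q(\mu_p)$ with $p$ odd they lie in $\frac12\Z\cdot[p]$, whereas the space in \ref{source} has dimension $(p-1)/2$.

\subsection{}
The arithmetic input is Laumon's product formula \cite{La87}, in the generality of \cite{Gu19a}. Its use to express determinants through tame monodromy and Gauss sums is well established: see \cite{Sa93} for tamely ramified sheaves and \cite{DL98} for Kummer twists. Iterated vanishing cycles are applied to $\varepsilon$-factors in \cite{Gu19b}. We borrow the use of equivariant semistable curves from Vidal \cite{Vi05}, and the passage from curves to cycles from \cite{SY17}. The assertions below which involve only traces, namely \ref{arcs}(3), \ref{integral}, \ref{exchange}(3) and \ref{kato}, are variants of results in \cite{Vi05,LZ19,Ka19}. We prove them in the form we need.

As in \cite{Ta19,Gu21}, we work modulo roots of unity and with $\ell\neq p$. Our results concern additive invariants, and they do not give independence of $\ell$ for singular supports.

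\subsection{}
Section \ref{s2} shows that $\delta_\F$ is constructible. Sections \ref{s3} and \ref{s4} give equivariant forms of the product formula, for curves over $k$ and over $K$. Section \ref{s5} compares the tame nearby cycles of different functions. Theorem \ref{C} is proved in Section \ref{s6}, and the other three theorems in Section \ref{s7}.

\section{Traces and determinants}\label{s2}

Groups act on the right on schemes, and on the left on functions and on cohomology.

\subsection{}\label{chars}
Let $\chi$ be an $\ell$-adic character of the Galois group of a finitely generated field of characteristic $p$. Some power of $\chi$ has torsion-free image. By the monodromy theorem and purity, this power is unramified on a smooth model of the field. By \cite[1.3.4]{De80}, $\chi$ therefore comes from $\Gal(\overline{\mathbb{F}}_p/\mathbb{F}_p)$, up to a character of finite order. This justifies the definition of $\delta$. Applied to a function field, it shows that $\delta$ takes a single value $\delta(\Lc)$ on the stalks of a lisse sheaf $\Lc$ on a connected normal variety. On a curve it takes the same value on the nearby cycles at infinity.

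\subsection{}
Let $M$ be a virtual representation of $G\times\Gal(k/k_1)$, with $G$ finite. For $g\in G$ we write $t(g|M)$ for the trace, and we set
$$
\delta(g|M)=\sum_\zeta\zeta\otimes\delta(M^{g=\zeta}),\qquad \delta^+=\delta+\tfrac12[p]\,t.
$$
If $M=\sum_U U\otimes W_U$ is the isotypic decomposition, then $\delta(g|M)=\sum_U\Tr(g|U)\otimes\delta(W_U)$, in agreement with \ref{points}. Hence $\delta$ obeys the same rules as a character with respect to induction and to invariants under a normal subgroup. Moreover
$$
\delta(g|M\otimes N)=\delta(g|M)\,t(g|N)+t(g|M)\,\delta(g|N).
$$
We have $\delta_\G=0$ when $\G$ has finite monodromy.

\subsection{}
Let $K_0(X)$ be the direct sum of the Grothendieck groups of $\ell$-adic complexes on $X$, over all $\ell\ne p$ and all isomorphisms $\Ql\simeq\Cx$. All our invariants extend additively to $K_0(X)$. The constructible functions are the functions $t_A$ on wild points, for $A\in R\otimes K_0(X)$.

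We also use varieties $X$ over $K$. Complexes on $X$ are then required to come from a model of $X$ over a $k$-curve, and nearby cycles are computed on such a model. Inertial points are defined with $K$-morphisms $\Spec(\Kb)\to X$, and they give inertial points of any model. A finite extension of $K$ is $k$-isomorphic to $K$, and our functions do not change when $K$ is replaced by a finite extension fixed by $\sigma$. This applies in particular to $K(x)$ and to purely inseparable extensions.

\subsection{}\label{unipotent}
Let a finite group $G$ act on a smooth quasi-projective variety $Z$. Let $D$ be a $G$-stable divisor with simple normal crossings which is \emph{$G$-strict}, meaning that distinct components in the same orbit are disjoint. Let $\Lc$ be an equivariant lisse sheaf on $Z\setminus D$ whose monodromy along $D$ is tame and unipotent. By the monodromy theorem, this condition holds as soon as a lattice of $\Lc$ is constant modulo $2\ell$.

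At a geometric point $z$ of $Z$, the local fundamental group of $Z\setminus D$ acts unipotently on the generic stalk of $\Lc$. Let $\Lc_z$ be the graded space of the socle filtration. The class of $\Lc_z$ is compatible with equivariant pullbacks, which do not change the generic stalk. Along a stratum of $D$, the spaces $\Lc_z$ form a lisse sheaf. This sheaf is unipotent along the boundary of the stratum and gives back the classes $\Lc_z$ there, cf. \cite[1.7.8]{De80}.

If $g$ fixes $z\in Z(k)$, then $g$ and $\Gal(k/k_1)$ act on $\Lc_z$ and commute. We set $t_\Lc(g,z)=t(g|\Lc_z)$ and $\delta_\Lc(g,z)=\delta(g|\Lc_z)$.

\begin{lem}\label{arcs}
In the situation of \ref{unipotent}, suppose that $\Lc$ is the pullback of a sheaf $\F$ by a $G$-invariant morphism $q$.
\begin{enumerate}
\item The functions $t_\Lc(g,-)$ and $\delta_\Lc(g,-)$ are locally constant on $Z^g$.
\item Let $v\in(Z\setminus D)(\Kb)$ have centre $z$, and let $\sigma\in I$ act on $v$ as $g$. Then $g$ fixes $z$, and
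$$
t_\F(q(v),\sigma)=t_\Lc(g,z),\qquad\delta_\F(q(v),\sigma)=\delta_\Lc(g,z).
$$
\item Every pair $(g,z)$ with $z\in Z^g(k)$ arises in this way. One can take $v$ in any dense open subset, and $\sigma$ in $P$ if the order of $g$ is a power of $p$.
\end{enumerate}
\end{lem}

For (1), consider a smooth connected curve mapping to $Z^g$. A dense open subset of it maps to a single stratum, possibly the open one. There the lisse sheaf formed by the $\Lc_z$ splits into eigensheaves for $g$. By \ref{chars}, the rank and the invariant $\delta$ of each eigensheaf are the same at all points of the curve, boundary included. This proves (1), since any two points of a connected variety are joined by a chain of curves. Assertion (2) is the compatibility with pullback to a curve through which $v$ factors.

For (3), choose a cyclic extension $K'/K$ with group $\langle g\rangle$, by Kummer and Artin--Schreier--Witt theory. Replace $Z$ with a connected $g$-stable affine neighbourhood of $z$. The equivariant morphisms $\Spec(K')\to Z$ are the rational points of a twisted form of $Z_K$. This form is smooth and contains the rational point $z$. As $K$ is henselian, every neighbourhood of $z$ for the valuation topology is Zariski dense. So we find $v$ with centre $z$ in the given open subset. Any lift $\sigma$ of $g$ will do, and there is one in $P$ if $g$ has $p$-power order.

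\subsection{}\label{alteration}
Let $S$ be an integral closed subvariety of $X$, and let $\Lc$ be lisse on a dense open subset of $S$. We apply de Jong's equivariant alteration theorem \cite[7.3]{dJ96} to a Galois cover trivializing a lattice of $\Lc$ modulo $2\ell$. It gives $(Z,D,G)$ as in \ref{unipotent}, with $Z$ connected and $G$ acting faithfully, and a proper invariant surjection $q:Z\to S$, such that:
\begin{enumerate}
\item the morphism $b:Z/G\to S$ is generically a universal homeomorphism;
\item the pullback of $\Lc$ is lisse on $Z\setminus D$ and unipotent along $D$;
\item $D$ contains the preimage of any prescribed proper closed subset of $S$.
\end{enumerate}
Finitely many sheaves can be treated at once. Let $\Lc'$ be the extension by zero to $Z/G$ of the pullback of $\Lc$ to $(Z\setminus D)/G$. Then $Rb_*\Lc'$ agrees with $\Lc$ generically on $S$. By noetherian induction, the classes $Rb_*\Lc'$ generate $K_0(X)$.

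\begin{prop}\label{constructible}
Let $\F\in K_0(X)$. There is a finite stratification of $X$, with a finite Galois \'etale cover of each stratum, such that at the wild points of a stratum $t_\F$ and $\delta_\F$ are class functions of the image of $\sigma$ in the Galois group. In particular $\delta_\F$ is constructible.
\end{prop}

The last assertion follows from the first, because characters span the class functions. It also holds for $K$-varieties, by passing to a model.

Extending $\F$ by zero, we reduce to the case where $X$ is proper. By noetherian induction, it suffices to treat a dense open subset of an irreducible component $S$. Take $(Z,D,G)$ as in \ref{alteration}, so that $Z$ is projective, and work over an open subset of $S$ above which $G$ acts freely and $b$ is a universal homeomorphism. By Lemma \ref{arcs}, the values of our functions at a wild point $(q(v),\sigma)$ depend only on two things: the element $g$ by which $\sigma$ acts on $v$, and the connected component of $Z^g$ containing the centre of $v$. We show that a larger cover detects this component. There is nothing to do for $g=1$.

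Let $g\ne1$ have $p$-power order. Set $Y=Z/\langle g\rangle$, and identify $Z^g$ with its image in $Y$. The cover $Z/\langle g^p\rangle\to Y$ defines a class $\chi\in H^1(Y\setminus Z^g,\Z/p)$. Write $Z^g=B_0\sqcup B_1$, where $B_0$ is a connected component. For an affine open subset $Y'$ of $Y$ we have $H^2(Y',\Z/p)=0$. The Mayer--Vietoris sequence therefore gives
$$
\chi=\chi_0+\chi_1\ \text{ on }Y'\setminus Z^g,\qquad \chi_i\in H^1(Y'\setminus B_i,\Z/p).
$$
Let $\sigma$ act on $v$ as $g$. If the centre of $v$ is in $Y'\cap B_0$, then $\chi_1$ is unramified along $v$, so $\chi_0(\sigma)=\chi(\sigma)\neq0$. If the centre is in $Y'\cap B_1$, then $\chi_0(\sigma)=0$.

Now let $g$ and $B_0$ vary, and let $Y'$ run over a finite family such that any two points of $Y$ lie in one of its members. Over a dense open subset of $S$, choose a connected Galois \'etale cover which dominates the cover defined by $Z$ and trivializes all the classes $\chi_0$. Suppose that $\sigma,\sigma'\in P$ act on two points of this cover through the same element of its group. Then they have the same image $g$ in $G$ and the same image under each $\chi_0$. Hence the two centres lie in the same component of $Z^g$, as required.

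\section{Curves over the base field}\label{s3}

\subsection{}\label{gauss}
The Hasse--Davenport product relation, the invariance of Gauss sums under $\rho\mapsto\rho^p$, and the reflection formula read
\begin{equation}\label{distribution}
\sum_{\rho^n=\chi}\gamma(\rho)=\gamma(\chi)\quad(n\geq1),\qquad \gamma(\rho)+\gamma(\rho^{-1})=0\quad(\rho\ne1).
\end{equation}
For $\zeta\in\mu_m(k)$, we set $\widehat\gamma(\zeta)=\sum_{\rho^m=1}\rho(\zeta)^{-1}\otimes\gamma(\rho)$, viewing these $\rho$ as characters of $\mu_m(k)$. By \eqref{distribution}, this element of $R$ does not depend on $m$, and
\begin{equation}\label{hat}
\widehat\gamma(1)=-\tfrac12[p],\qquad\widehat\gamma(\zeta^p)=\widehat\gamma(\zeta),\qquad\widehat\gamma(\zeta)+\widehat\gamma(\zeta^{-1})=-[p].
\end{equation}

The total dimension extends linearly to locally constant class functions $\varphi$ on $I$, and $a(\varphi)$ depends only on the restriction of $\varphi$ to $P$. For complex valued $\varphi$ we also set $\gamma(\varphi)=\sum_\rho\langle\varphi,\rho\rangle\otimes\gamma(\rho)$. A tame character of $K$ restricts to its $n$-th power on an extension of degree $n$. By \eqref{distribution} and Frobenius reciprocity, $\gamma(\varphi)$ is therefore invariant under induction.

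\subsection{}\label{recall}
We use the following facts on local $\varepsilon$-factors \cite[1.6--1.11]{Gu19a}. The factor $\varepsilon_0(V,d\pi)$ is multiplicative in $V$. It is the determinant of $H^1_c(\mathbb{G}_m,\widetilde V\otimes\Lc_\psi^{-1})$, where $\widetilde V$ is the Gabber--Katz extension of $V$, and this space has dimension $a(V)$. Over a finite field it is, up to sign, the local constant of \cite{De73}. For a sheaf on a smooth proper connected curve with a nonzero rational form $\omega$, the inverse of the determinant of cohomology is the product of the local factors, up to signs and a Tate twist proportional to the generic rank. At a point $x$ where the sheaf $\Lc$ is lisse, the local factor is $\det(\Lc_x)^{\mathrm{ord}_x\omega}$ times the $\rk(\Lc)$-th power of the factor of the constant sheaf.

\begin{prop}\label{local}
For any $\ell$-adic sheaf $V$ on $\Spec(K)$, we have
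$$
e(V)=a(\delta^+_V)+\gamma(t_V).
$$
\end{prop}

Let $W$ be unramified. When $V$ is replaced by $V\otimes W$, both sides are multiplied by $\rk(W)$ and then increased by $a(V)\delta(W)$. So we may suppose that $V$ has finite image, and we must prove that $e(V)=\frac12[p]\,a(V)+\gamma(t_V)$.

The sheaf $\widetilde V$ is trivialized by a Galois cover. Spread out this cover and its smooth compactification over an $\mathbb{F}_p$-variety. After shrinking the base, the inertia groups and their ramification filtrations are constant, and the cohomology in \ref{recall} is lisse. Both sides can then be computed at a closed point, so we may take $k_0$ finite.

On virtual representations of rank zero, $a$ is invariant under induction. So is $e$, since a change of differential form only contributes a value of $\det V$, which is a root of unity. By \ref{gauss} and Brauer's theorem in the form \cite[1.5]{De73}, we are left with characters. For a tame character the formula is the definition of $\gamma$. For a wildly ramified character we have $\gamma(t_V)=0$, and the local constant over a residue field $\mathbb{F}_q$ is $q^{a(V)/2}$ times a root of unity, by the theorem of Lamprecht and Dwork \cite[\S1]{Tat77}.

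\subsection{}
Let $\Lc$ be lisse on the complement $C^\circ$ of a finite set $D$ in a smooth proper connected curve $C$. Then
\begin{equation}\label{product}
\delta(R\Gamma_c(C^\circ,\Lc))=\chi(C)\big(\delta(\Lc)+\tfrac12[p]\,\rk(\Lc)\big)-\sum_{z\in D}e(V_z),
\end{equation}
where $V_z$ is the local representation at $z$. To see this, apply \ref{recall} to the differential of a rational function which is regular and \'etale along $D$. This gives \eqref{product} up to $\rk(\Lc)$ times a constant independent of $\Lc$. The constant vanishes, by Poincar\'e duality for $\Lc=\Ql$.

Let now a finite cyclic group $\langle g\rangle$ act on $(C,D,\Lc)$, and assume that $\Lc$ is unipotent along $D$. At a fixed point $z$, let $\zeta_z(g)$ be the eigenvalue of $g$ on the cotangent line. If $g$ acts nontrivially on $C$, let $i_z(g)$ be the multiplicity of $z$ as a fixed point.

\begin{lem}\label{equivariant}
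There are integers $m(z)$, for $z\in C^g(k)$, almost all zero and independent of $\Lc$, such that
$$
t(g|R\Gamma_c(C^\circ,\Lc))=\sum_z m(z)\,t_\Lc(g,z).
$$
If $\zeta_z(g)=1$ at all the fixed points in $C^\circ$, then moreover
$$
\delta(g|R\Gamma_c(C^\circ,\Lc))=\sum_z m(z)\,\delta^+_\Lc(g,z)-\sum_{z\in D^g}\widehat\gamma(\zeta_z(g))\,t_\Lc(g,z).
$$
If $g$ acts nontrivially on $C$, we can take $m(z)=i_z(g)$ on $C^\circ$ and $m(z)=i_z(g)-1$ on $D$.
\end{lem}

If $g$ acts trivially on $C$, apply \eqref{product} and Proposition \ref{local} to its eigensheaves. We get both formulas, with $m(z)=\chi_c(C^\circ)$ at one chosen point and $m(z)=0$ elsewhere.

Otherwise, let $N>1$ be the order of $g$ in $\Aut(C)$, and let $q:C\to C/\langle g\rangle$ be the quotient. Adding to $D$ an orbit which is not a fixed point changes nothing. Adding a fixed point $z$ subtracts $t_\Lc(g,z)$ from both sides of the first formula. If $\zeta_z(g)=1$, it subtracts $\delta_\Lc(g,z)$ from both sides of the second. So we may suppose that $q$ is \'etale on $C^\circ$.

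Apply \eqref{product} and Proposition \ref{local} to the eigensheaves of $g$ on $q_*\Lc$, and sum the results weighted by the eigenvalues. The term with the Euler characteristic disappears, since $g$ permutes the sheets freely. Consider a boundary point $q(z)$, with ramification index $n$, and the function $\sigma\mapsto t(g\sigma|q_*\Lc)$ on its inertia group. It vanishes unless $g$ fixes $z$ and $\sigma$ induces $g$ on the local extension, in which case it equals $Nt_\Lc(g,z)$. The same holds for $\delta^+$.

Let $\mathbf 1_g$ be the characteristic function of the set of these $\sigma$. The definition of the Swan character gives $a(\mathbf 1_g)=(1-i_z(g))/n$. Write $n=n'p^r$ with $n'$ prime to $p$. Such a $\sigma$ has image $\zeta_z(g)^{p^r}$ in $\mu_{n'}(k)$, so $\gamma(\mathbf 1_g)=\widehat\gamma(\zeta_z(g))/n$ by \eqref{hat}. There are $N/n$ points above $q(z)$, and the second formula follows. Twisting $\Lc$ by $\Ql(-1)$ adds $[p]\,t$ to $\delta$, so the first formula follows from the second.

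\section{Curves over a local field}\label{s4}

\subsection{}\label{semistable}
Let $U$ be a smooth curve over $K$ whose geometric components have at least three points at infinity, and let $\Lc$ be lisse on $U$. Choose a finite Galois extension $K'/K$ and a torsor $V\to U$ under a finite group $G$, factoring equivariantly through $U_{K'}$, on which a lattice of $\Lc$ is constant modulo $2\ell$. Let $H$ be the kernel of $G\to\Gal(K'/K)$.

We make a purely inseparable extension of $K$ and enlarge $K'$ if needed. By the stable reduction theorem, $V$ is then the complement of the sections in the generic fibre of a stable marked curve over $\Ow_{K'}$, and we can arrange that all nodes have even thickness. Let $Z$ be the minimal resolution of this curve, and let $D$ be the union of its special fibre and of the sections. The group $G$ acts on $Z$, and the parity condition makes $D$ a $G$-strict divisor. Since $Z$ comes from a smooth surface over $k$, we can use \ref{unipotent} and \ref{arcs}. The same data can be chosen for finitely many sheaves.

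We call \emph{marked} the points of the special fibre which lie on a section. At such a point $z$, the eigenvalue $\zeta_z(g)$ refers to the special fibre. We write $g\mapsto\sigma$ if $g\in G$ and $\sigma\in I$ have the same image in $\Gal(K'/K)$.

\begin{prop}\label{relative}
There are integers $m(g,z)$, indexed by $g\in G$ and by the closed fixed points $z$ of $g$ in the special fibre, almost all zero and independent of $\Lc$, such that for $\sigma\in I$
\begin{equation}\label{relt}
t(\sigma|R\Gamma_c(U_{\Kb},\Lc))=\frac1{|H|}\sum_{g\mapsto\sigma}\sum_z m(g,z)\,t_\Lc(g,z).
\end{equation}
If $\sigma\in P$ and $g\mapsto\sigma$, then $m(g,z)=0$ unless $g$ has $p$-power order. For $\sigma\in P$ we also have
\begin{equation}\label{reld}
\begin{split}
\delta(\sigma|R\Gamma_c(U_{\Kb},\Lc))={}&\frac1{|H|}\sum_{g\mapsto\sigma}\sum_z m(g,z)\,\delta^+_\Lc(g,z)\\
&-\frac1{|H|}\sum_{g\mapsto\sigma}\ \sum_{z\in Z^g\text{ marked}}\widehat\gamma(\zeta_z(g))\,t_\Lc(g,z).
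\end{split}
\end{equation}
\end{prop}

The cohomology of $U_{\Kb}$ is the $H$-invariant part of $R\Gamma_c(V\otimes_{K'}\Kb,\Lc)$. We compute the latter with the nearby cycles of the extension by zero of $\Lc$. The inertia group of $K'$ acts unipotently on them, so their classes are $G$-equivariant. By Abhyankar's lemma these classes are as follows.

On the complement $C^\circ$ of the nodes and marked points in a component $C$, we get the lisse sheaf formed by the $\Lc_z$. At a marked point we get zero. At a node $z$ we get the cohomology of the tame fundamental group of an annulus, whose class is $\Lc_z-\Lc_z(-1)$, since the stabilizer of $z$ preserves the two branches. A node fixed by $g$ thus contributes $0$ to the trace and $-[p]\,t_\Lc(g,z)$ to $\delta$.

Apply Lemma \ref{equivariant} to the components stable under $g$, and add the resulting integers $m(z)$. This defines $m(g,z)$ and proves \eqref{relt}.

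Let $\sigma\in P$ and $g\mapsto\sigma$. Suppose that the prime-to-$p$ part $s$ of $g$ is not trivial. Then $s$ lies in $H$ and acts freely on $V$. Its fixed scheme in the complement of the nodes and sections is smooth over $\Ow_{K'}$ with empty generic fibre, hence is empty. So $g$ has no fixed point in any $C^\circ$, and $s$ acts nontrivially on each stable component. At the remaining fixed points we thus have $\zeta_z(g)\ne1$ and $i_z(g)=1$, whence $m(g,z)=0$. If on the other hand $s=1$, all the eigenvalues $\zeta_z(g)$ equal $1$. In both cases the second formula of Lemma \ref{equivariant} applies.

At a fixed node, the product of the eigenvalues on the two branches is the eigenvalue of $\sigma$ on the cotangent line of $\Ow_{K'}$, which is $1$. By \eqref{hat}, the terms in $\widehat\gamma$ from the two branches add up to $[p]\,t_\Lc(g,z)$, and they cancel the contribution of the node. Only the terms in $\widehat\gamma$ at marked points remain, and we obtain \eqref{reld}.

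\begin{cor}\label{integral}
Let $X$ be a $K$-variety and let $A\in R\otimes K_0(X)$. If $t_A$ vanishes at all inertial (resp. wild) points, then $t(\sigma|R\Gamma_c(X_{\Kb},A))=0$ for all $\sigma$ in $I$ (resp. in $P$).
\end{cor}

In dimension zero the trace is a sum over fixed points. In dimension one we may, by additivity, place ourselves in the situation of \ref{semistable}. The points provided by Lemma \ref{arcs}(3) are points of $U$ over finite extensions of $K$. Hence $t_A(g,z)=0$ for all $g$ (resp. for all $g$ of $p$-power order), and \eqref{relt} gives the result. In higher dimension we may suppose, again by additivity, that $X$ has a morphism to $\mathbb{A}^1_K$ with fibres of smaller dimension. We conclude by proper base change and induction.

It follows that the direct image $b_!\varphi$ of a constructible function is well defined. Its value at $(y,\sigma)$ depends only on the restriction of $\varphi$ to the fibre $X_y$. As a function of $\sigma$, we denote it by $\int_{X_y}\varphi$.

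\section{Tame nearby cycles}\label{s5}

\subsection{}
Let $f$ be a function on a variety $Y$. Let $i$ and $j$ be the inclusions of its zero locus and of the complement, and set $B^\rho_f\F=i^*Rj_*(j^*\F\otimes f^*\Kc_\rho^{-1})$. The nilpotent monodromy operator gives a distinguished triangle \cite{Be87}
\begin{equation}\label{triangle}
B_f^\rho\F\longrightarrow\Psi_f^\rho\F\xrightarrow{\ N\ }\Psi_f^\rho\F(-1)\longrightarrow.
\end{equation}
In particular the trace function of $\Psi^\rho_f\F$ can be recovered from $B^\rho_f\F$:
\begin{equation}\label{BPsi}
\delta_{B_f^\rho\F}=-[p]\,t_{\Psi_f^\rho\F}.
\end{equation}

\begin{prop}\label{exchange}
Let $\F\in K_0(Y)$.
\begin{enumerate}
\item For any unit $u$ and any $n\ge1$, we have $\gamma_{uf^n}(\F)=\gamma_f(\F)$ at wild points.
\item Let $h$ be a second function, and assume that $\F$ restricts to zero on the locus $fh=0$. Then $\gamma_f(\F)=\gamma_h(\F)$ at the wild points of the locus $f=h=0$.
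\item Let $A\in R\otimes K_0(Y)$ and $y_0\in Y(k)$. If $t_A$ vanishes at the inertial points with centre $y_0$, then $t_{\Psi^\rho_fA}$ vanishes at the wild points with centre $y_0$.
\end{enumerate}
\end{prop}

The sheaf $u^*\Kc_\rho$ is lisse on $Y$, of finite order prime to $p$. Tensoring with it does not change $\delta$ at wild points. By \eqref{BPsi}, $\Psi^\rho_{uf^n}\F$ and $\Psi_f^{\rho^n}\F$ therefore have the same traces at wild points, and (1) follows from \eqref{distribution}.

For the other assertions we first make a computation. Take $(Z,D,G)$, $b$ and $\Lc'$ as in \ref{alteration}, with $D$ containing the zeros of $f$. Let $z\in Z(\Kb)$ be a zero of $f$ lying on exactly $r$ components of $D$. We apply $B_f^\rho$ to the extension by zero of $\Lc$ to $Z$. By Abhyankar's lemma, the stalk at $z$ is zero unless $f$ vanishes on all $r$ components and $f^*\Kc_\rho$ is unramified along them. In that case it is the cohomology of the local tame fundamental group, and its class is
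$$
\Lc_z\otimes(f^*\Kc_\rho^{-1})_z\otimes(1-\Ql(-1))^{\otimes r}.
$$
This identity is equivariant because $D$ is $G$-strict. The stalk of $B^\rho_f\Lc'$ at the image $y$ of $z$ in $Z/G$ is the $G$-invariant part of the sum of these stalks over the orbit of $z$. From \eqref{BPsi} we get two conclusions.
\begin{enumerate}
\item[(a)] If $r\geq2$, then $t_{\Psi_f^\rho\Lc'}(y,\sigma)=0$.
\item[(b)] If $r=1$ and $y$ has a centre, then $t_{\Psi_f^\rho\Lc'}(y,\sigma)$ is a linear combination of numbers $t_\Lc(g,z_0)$, with $z_0$ above that centre. The coefficients do not depend on $\Lc$.
\end{enumerate}

In (2), $\F$ is a combination of classes $Rb_*\Lc'$ for which $D$ contains the zeros of $fh$. Nearby cycles commute with proper direct images. By Corollary \ref{integral}, it thus suffices to compare $\gamma_f(\Lc')$ and $\gamma_h(\Lc')$ at a common zero $y$ of $f$ and $h$. If $r\ge2$, both vanish by (a). If $r=1$, then $f$ and $h$ have positive orders $m$ and $n$ along the component of $D$ through $z$. The invariant function $f^n/h^m$ is then a unit near $y$, and (1) gives $\gamma_f=\gamma_{f^n}=\gamma_{h^m}=\gamma_h$ there.

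We prove (3) by noetherian induction on a closed subset supporting $A$. We may suppose that $A$ is extended by zero from the locus $f\neq0$. Apply \ref{alteration} to the lisse constituents of $A$ on a dense open subset of a component, and let $A'$ be the resulting class on $Z/G$. By Lemma \ref{arcs}, we have $t_A(g,z_0)=0$ for every fixed point $z_0$ above $y_0$. By (a), (b) and Corollary \ref{integral}, the conclusion of (3) holds for $Rb_*A'$. The same corollary shows that $Rb_*A'$ satisfies the hypothesis of (3). So the induction hypothesis applies to $A-Rb_*A'$.

\begin{lem}\label{basechange}
Let $Y\to S$ be a morphism of varieties with $S$ integral, and let $\F$ be a complex on $Y$. There is a dense open subset of $S$, independent of $\rho$, over which $\Psi_f^\rho\F$ commutes with every base change.
\end{lem}

It is enough to treat $B^\rho_f\F$. Indeed, by \eqref{triangle}, the operator $N$ is then both invertible and nilpotent on the cone of the base change morphism for $\Psi^\rho_f\F$.

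We may shrink $S$, and replace it with a finite surjective cover, since such a cover is generically composed of an \'etale and a radicial one. The complexes for which the assertion holds form a thick subcategory. We use noetherian induction, and de Jong's theorem \cite[4.1]{dJ96} on the geometric generic fibre. This leaves the complexes $Rq_*\G$, where $q:Z\to Y$ is proper, $Z$ is smooth over $S$, and $\G$ is extended by zero from a lisse sheaf with pro-$\ell$ monodromy on the complement of a relative normal crossings divisor containing the zeros of $f$. By proper base change we may take $Y=Z$. All the sheaves $\G\otimes f^*\Kc_\rho^{-1}$ are tame. By the relative form of Abhyankar's lemma, the stalks of $B_f^\rho\G$ have the description given in the proof of \ref{exchange}, both on $Z$ and after any base change.

\section{The $\varepsilon$-cycle as a characteristic cycle}\label{s6}

\begin{prop}\label{gamma}
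Let $X$ be a variety over $k$ or over $K$, and let $\F\in K_0(X)$. The function $\Gamma(\F)$ of \eqref{epsdef} does not depend on the functions $f_i$. There are classes $A_\rho\in K_0(X)$, almost all zero, such that
$$
\Gamma(\F)=\sum_\rho\gamma(\rho)\,t_{A_\rho}.
$$
In particular $\varepsilon(\F)$ is constructible.
\end{prop}

Let $(f_i)$ and $(h_j)$ be two systems of equations of $x$. Near $x$, the complement of $x$ is the disjoint union of the subsets $X_{ij}$ on which the first nonzero members of the two systems are $f_i$ and $h_j$. Both definitions give zero for a class supported at $x$. So we may suppose that $\F$ is extended by zero from some $X_{ij}$. The two sums then reduce to $\gamma_{f_i}(\F)$ and $\gamma_{h_j}(\F)$, which agree at $(x,\sigma)$ by Proposition \ref{exchange}(2).

For the second assertion, let $S$ be an integral subvariety of an affine open subset $X'$ of $X$. Embed $X'$ in $\mathbb{A}^n$, and consider the functions $f_i(x,s)=x_i-s_i$ on $X'\times S$. Let $A_\rho$ be the restriction of $\sum_i\Psi^\rho_{f_i}((\pr_1^*\F)_{i-1})$ to the diagonal copy of $S$. By Lemma \ref{basechange}, the required identity holds on a dense open subset of $S$, and we finish by noetherian induction. The last assertion now follows from Proposition \ref{constructible}.

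\begin{teo}\label{push}
For a proper morphism $b:X\to Y$ of varieties over $k$ or over $K$, and for $\F\in K_0(X)$, we have $\varepsilon(Rb_*\F)=b_!\varepsilon(\F)$.
\end{teo}

It suffices to work over $K$. For $Y=\Spec(K)$ the statement is the equality
\begin{equation}\label{absolute}
\delta(-|R\Gamma(X_{\Kb},\F))=\int_X\varepsilon(\F)
\end{equation}
of functions on $P$. There are three steps.

\begin{enumerate}
\item \emph{If \eqref{absolute} holds for the fibres of $b$, then the theorem holds for $b$.} Let $y$ be a rational point of $Y$, with equations $h_1,\dots,h_m$. Consider on $X_y$ the constructible function $\varphi=\sum_i\gamma_{h_i\circ b}(\F_{i-1})$. By proper base change, $\Gamma(Rb_*\F)(y,-)=\int_{X_y}\varphi$. The functions $h_i\circ b$ can be completed to a system of equations of any point of $X_y$, so Proposition \ref{gamma} gives
$$
\Gamma(\F)_{|X_y}=\varphi+\Gamma(\F_{|X_y}).
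$$
Therefore $\varepsilon(Rb_*\F)(y,-)=\int_{X_y}(\varepsilon(\F_{|X_y})-\varphi)=\int_{X_y}\varepsilon(\F)$.

\item \emph{Formula \eqref{absolute} holds in dimension at most one.} In dimension zero $\Gamma$ vanishes, and both sides are the sum of $\delta_\F$ over the fixed points. By (1) the theorem holds for finite morphisms. After a purely inseparable extension of $K$, we may thus suppose that $X$ is a smooth curve and that $\F$ is extended by zero from a lisse sheaf $\Lc$ on a dense open subset $U$, which we are free to shrink.

On $U$ we have $\varepsilon(\F)=\delta_\Lc^+$. Write this function as $t_A$, with $A$ a combination of lisse sheaves, and choose the data of \ref{semistable} for $\Lc$ and $A$. Lemma \ref{arcs} gives $t_A(g,z)=\delta^+_\Lc(g,z)$ when $g$ has $p$-power order. By \eqref{relt}, the first sum in \eqref{reld} is therefore $\int_U\varepsilon(\F)$.

It remains to identify the second sum with the boundary terms. Let $x\in(X\setminus U)(\Kb)$ be fixed by $\sigma\in P$, and let $f$ be a local coordinate at $x$ defined over $K(x)$. Then $\varepsilon(\F)(x,\sigma)=-\gamma_f(\Lc)(x,\sigma)$. Lift $\sigma$ to an element $\tilde\sigma$ of the local Galois group at $x$ which fixes the roots of $f$ of order prime to $p$. The trace of $\sigma$ on $\Psi_f^\rho\Lc$ is the average of $\rho(\tau)^{-1}\Tr(\tau\tilde\sigma|\Lc)$, for $\tau$ in the inertia group of $X_{\Kb}$ at $x$.

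The local Galois group singles out a section of $Z$ above $x$, with marked point $z$. The image $g$ of $\tau\tilde\sigma$ in $G$ runs uniformly over the elements $g\mapsto\sigma$ fixing $z$, and $\Tr(\tau\tilde\sigma|\Lc)=t_\Lc(g,z)$. The number of these elements is the ramification index $n=n'p^r$, where $n'$ is prime to $p$. If $y$ is an equation of the section near $z$, then $f=cy^n+\cdots$ with $c\in K'^\times$. As $\sigma$ is wild, $\sigma(c^{1/n'})/c^{1/n'}$ reduces to $1$ in $k$. Hence $\tau$ has image $\zeta_z(g)^{p^r}$ in $\mu_{n'}(k)$. Using \eqref{hat}, we obtain
$$
\gamma_f(\Lc)(x,\sigma)=\frac1n\sum_{g\mapsto\sigma,\ z\in Z^g}\widehat\gamma(\zeta_z(g))\,t_\Lc(g,z).
$$
There are $|H|/n$ sections above $x$. Summing over $x$ gives the second sum in \eqref{reld}, and \eqref{absolute} follows.

\item \emph{Formula \eqref{absolute} holds in dimension $d\geq2$.} We argue by induction on $d$. Modulo classes with support of smaller dimension, $\F$ is a sum of classes $Rq_*\F'$, where $q:X'\to X$ is birational onto a component of $X$, and $X'$ is an integral proper variety with a surjection $f:X'\to\mathbb{P}^1_K$. The fibres of $q$ and $f$ have dimension less than $d$. By (1) and (2),
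$$
\int_X\varepsilon(Rq_*\F')=\int_{X'}\varepsilon(\F')=\int_{\mathbb{P}^1_K}\varepsilon(Rf_*\F')=\delta(-|R\Gamma(X'_{\Kb},\F')).
$$
This proves \eqref{absolute}, and the theorem follows from (1).
\end{enumerate}

\begin{teo}\label{main}
Let $X$ be a smooth variety and let $\F\in K_0(X)$. For any $A\in R\otimes K_0(X)$ such that $\varepsilon(\F)=t_A$, we have $\Ec(\F)=\CC(A)$.
\end{teo}

The case $\F=0$ will show that the characteristic cycle of a constructible function is well defined.

The question is local. Both cycles are compatible with closed immersions, by \eqref{milnor}, and so is $\varepsilon$. We embed an affine $X$ in $\mathbb{A}^N$ with $N\geq2$, extend $\F$ and $A$ by zero to $\mathbb{P}^N$, and correct $A$ by a class supported at infinity. This reduces us to the case where $X$ is projective.

Let $C$ be a closed cone of pure dimension $\dim X$ containing the singular supports of all the complexes occurring in $\F$ and $A$, and let $C_0$ be a component of $C$. By \cite[Lemma 2.3]{SY17}, there is a pencil with smooth total space $X'\subset X\times\mathbb{P}^1$, and with projections $q:X'\to X$ and $f:X'\to\mathbb{P}^1$, having the following properties. The morphism $q$ is $C$-transversal. There is a point $u$, off the exceptional divisor, which is the only characteristic point of $f$ in its fibre. At $u$, the section $df$ meets $C_0$ and no other component of $C$.

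We claim that $\varepsilon(q^*\F)=q^*\varepsilon(\F)$. Let $((x,y),\sigma)$ be a wild point of $X'$, and compute $\Gamma(\pr_1^*\F)$ at this point of $X\times\mathbb{P}^1$ in two ways. We can take for $f_1$ a coordinate on $\mathbb{P}^1$ vanishing at $y$, or a local equation of $X'$. Both are universally locally acyclic for $\pr_1^*\F$, the second because $q$ is $C$-transversal. In both cases $\Psi^\rho_{f_1}$ is therefore zero for $\rho\neq1$, and is the restriction for $\rho=1$. We obtain
$$
\gamma(1)t_\F(x,\sigma)+\Gamma(\F)(x,\sigma)=\gamma(1)t_\F(x,\sigma)+\Gamma(q^*\F)((x,y),\sigma),
$$
which proves the claim.

Set $\G=Rf_*q^*\F$. By the claim and Theorem \ref{push}, $\varepsilon(\G)$ is the trace function of $Rf_*q^*A$. Let $c=f(u)$, and let $V$ be the generic local representation of $\G$ at $c$. By \eqref{epsdef}, $\varepsilon(\G)$ equals $\delta_V^+$ on the wild inertia group at $c$, and its value at the point $c$ is $\delta(\G_c)-\gamma(t_V)$. Since $u$ is the only characteristic point above $c$, Proposition \ref{local} gives
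$$
a(R\Phi_f(A)_u)=a(\delta_V^+)+\gamma(t_V)-\delta(\G_c)=e(V)-e(\G_c)=e(R\Phi_f(\F)_u).
$$
The intersection number $(C_0,df)_u$ is positive. By \eqref{milnor}, $C_0$ thus has the same coefficient in $\CC(A)$ and in $\Ec(\F)$.

\begin{cor}
Let $f$ be a function on a smooth variety, let $\F$ be extended by zero from the locus $f\ne0$, and let $\chi$ be a tame character. Then
$$
\Ec(\F\otimes f^*\Kc_\chi)=\Ec(\F)-\sum_\rho\big(\gamma(\rho\chi)-\gamma(\rho)\big)\,\CC(i_*\Psi_f^\rho\F).
$$
\end{cor}

The twist does not change $\varepsilon(\F)$ where $f$ is invertible. At a zero of $f$ we take $f_1=f$ in \eqref{epsdef}, and we use $\Psi_f^{\rho\chi}(\F\otimes f^*\Kc_\chi)=\Psi_f^\rho\F$.

\section{Independence of $\ell$}\label{s7}

\begin{prop}\label{kato}
Let $\varphi$ be a constructible function on a smooth variety $X$, vanishing at the wild points with centre $x_0$. Then $\CC(\varphi)$ vanishes over a neighbourhood of $x_0$.
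\end{prop}

By Proposition \ref{constructible}, $\varphi$ is given on each stratum of some stratification by a class function on a finite Galois group. Replace these class functions with zero on the elements whose order is not a power of $p$. They then define a class $A\in R\otimes K_0(X)$ which represents $\varphi$. An element of $p$-power order in a finite inertia group is the image of a wild element. Hence $t_A$ vanishes at all inertial points with centre $x_0$.

By \ref{arcs}, \ref{alteration} and noetherian induction, the centres of the inertial points where $t_A\neq0$ form a finite union of images of connected components of fixed loci $Z^g$ under proper morphisms. This set is closed and misses $x_0$, so we may remove it from $X$.

Let $f$ be a local function vanishing at a point $u$. Let $U$ be an irreducible representation with finite image of the inertia group of $\mathbb{A}^1$ at $0$, with Gabber--Katz extension $\widetilde U$. Its multiplicity in the nearby cycles of $A$ at $u$ is the rank of $\Psi^1_f(A\otimes f^*\widetilde U^\vee)_u$, which is zero by Proposition \ref{exchange}(3). The rank of $A_u$ is zero as well. Hence $a(R\Phi_f(A)_u)=0$, and $\CC(A)=0$ by \eqref{milnor}.

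\begin{teo}\label{criterion}
For $\F\in K_0(X)$ and $x_0\in X(k)$, the following are equivalent.
\begin{enumerate}
\item The function $t_\F$ vanishes at the inertial points with centre $x_0$, and $\delta_\F$ vanishes at the wild ones.
\item For any $h:Y\to X$ with $Y$ smooth and any sheaf $\G$ with finite monodromy on $Y$, the cycle $\Ec(h^*\F\otimes\G)$ vanishes over a neighbourhood of $h^{-1}(x_0)$.
\end{enumerate}
\end{teo}

Theorem \ref{A} is this statement for a difference of two complexes.

Assume (1). Tensoring with $\G$ multiplies both functions by $t_\G$, so $h^*\F\otimes\G$ satisfies (1) at every point above $x_0$. We may therefore suppose that $Y=X$ and that $\G$ is trivial. Let $(x,\sigma)$ be a wild point with centre $x_0$. In \eqref{epsdef}, take for $f_i$ affine coordinates near $x_0$ minus their values at $x$. These values are integral, so the $f_i$ are regular near $(x_0,b_0)$ on $X\times B$, for a pointed curve $(B,b_0)$ defining $K(x)$. Proposition \ref{exchange}(3), applied at $(x_0,b_0)$, shows that $\Gamma(\F)(x,\sigma)=0$. Thus $\varepsilon(\F)$ vanishes at the wild points with centre $x_0$, and (2) follows from Theorem \ref{main} and Proposition \ref{kato}.

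Assume (2). Let $(Y,y_0)\to(X,x_0)$ be a morphism from a smooth pointed curve, and let $V$ be the generic local representation at $y_0$ of the pullback of $\F$. Any representation $U$ of $I$ with finite image extends to a punctured \'etale neighbourhood of $y_0$. Take for $\G$ its extension by zero, and apply \eqref{milnor} to a local coordinate. We get $e(V\otimes U)=0$, that is
$$
a(\delta_V^+t_U)+\gamma(t_Vt_U)=0.
$$
The first term does not change when $U$ is twisted by a tame character, so neither does the second. The linear form $\log|\cdot|$ on $\Theta$ kills $\gamma(\rho)$ for $\rho\neq1$, and does not kill $\gamma(1)$. Hence $\langle t_Vt_U,\rho\rangle$ is independent of $\rho$. It vanishes for almost all $\rho$, so it always vanishes, and $t_V=0$.

We are left with $a(\delta_V\varphi)=0$ for every locally constant class function $\varphi$. Take for $\varphi$ the characteristic function of the conjugacy class of a wild element, in a finite quotient of $I$ through which $\delta_V$ factors. Then $a(\varphi)$ is positive if this element is trivial and negative otherwise, by the formula for the Swan character. Hence $\delta_V$ vanishes on $P$, which gives (1).

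\begin{cor}\label{compatible}
The $\varepsilon$-cycles of the members of an $E$-compatible family on a smooth variety coincide, for all choices of $E$-linear isomorphisms $\overline{E}_\lambda\simeq\Cx$. Their coefficients lie in $\Q\otimes\Ow_E[p^{-1}]^\times$.
\end{cor}

Let $\F,\F'$ be two members, each with such an isomorphism. We check condition (1) of Theorem \ref{A}. Consider a morphism $h$ from a smooth pointed curve to $X$, a local coordinate $f$, and an irreducible $U$ as in \ref{points}, extended to a sheaf with finite monodromy on a punctured \'etale neighbourhood. The multiplicity spaces $W_U$ and $W'_U$ are the classes of $\Psi_f^1(h^*\F\otimes U^\vee)$ and $\Psi_f^1(h^*\F'\otimes U^\vee)$.

Spread everything out over $\mathbb{F}_p$. Gabber's theorem \cite{Fu02} states that the six operations preserve equality of Frobenius traces. So the two complexes $B^1_f$ have the same traces. By \eqref{triangle}, at a point with values in $\mathbb{F}_q$ these are $1-q$ times the traces of $\Psi_f^1$. Evaluating at a closed point near which the cohomology sheaves are lisse, we see that $W_U$ and $W'_U$ have the same rank and the same invariant $\delta$. The two $\varepsilon$-cycles are therefore equal.

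Changing the isomorphism shows that the coefficients are fixed by $\Aut(\Cx/E)$. If $[\alpha]$ is fixed, then $\alpha$ has countably many conjugates, hence is algebraic, and $[\alpha]$ is a rational multiple of the class of its norm to $E$. So the coefficients lie in $\Q\otimes E^\times$. They are classes of $\lambda$-adic units for each $\lambda\nmid p$, which gives the last assertion.

\begin{cor}\label{coefficients}
For $X$ smooth over $k_0$, the $\varepsilon$-cycle of an object of $M(X,E)$ has coefficients in $J_E$.
\end{cor}

The assertion is local and additive, so we consider a generator as in \ref{source}. After compactifying, it has the form $\F=Rb_*\G(n)$, with $b$ proper and $\G$ of finite monodromy. This family is $E$-compatible by the trace formula, so the coefficients lie in $\Q\otimes E^\times$. We have $\delta_{\G(n)}=-n[p]\,t_\G=2n\gamma(1)t_\G$. Let $A_\rho$ be the classes attached to $\G(n)$ by Proposition \ref{gamma}. Theorems \ref{push} and \ref{main} give
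$$
\Ec(\F)=2n\gamma(1)\,\CC(Rb_*\G)-\sum_\rho\gamma(\rho)\,\CC(Rb_*A_\rho).
$$
Characteristic cycles have integral coefficients, so those of $\Ec(\F)$ lie in $J$.

\begin{prop}\label{optimal}
Take $X=\Spec(k_0)$. Every element of $J$ is the coefficient of the $\varepsilon$-cycle of an object of $M(X,E)$, for suitable $E$ and $k_0$. For fixed $E$ and $k_0$ these coefficients span $\Q\otimes J_E$, which has dimension $1+r_2(E_0)$.
\end{prop}

On a point the coefficient of $\Ec(\F)$ is $\delta(\F)$, and the values taken form a group. For $E$ and $k_0$ large enough, $R\Gamma_c(\mathbb{G}_m,\Kc_\rho\otimes\Lc_\psi)[1]$ gives $\gamma(\rho)+\frac12[p]$. If $\rho$ has order $p+1$, then $\gamma(\rho)=0$ by \eqref{distribution}. These values therefore generate $J$.

Now fix $E$ and $k_0$. View the same sheaf as a sheaf of $E$-vector spaces, and its base as a $k_0$-scheme. We obtain a positive multiple of the sum of the conjugates of $\gamma(\rho)+\frac12[p]$ over $E$. Such sums span the invariants of $\Aut(\Cx/E)$ in $\Q\otimes J$, and these invariants form $\Q\otimes J_E$.

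Finally, let $N$ be prime to $p$ and let $\Delta=(\Z/N)^\times/\langle p\rangle$. An automorphism $\tau$ of $\Cx$ sends $\gamma(\rho)$ to $\gamma(\tau\rho)$. So the $\Q$-span of the $\gamma(\rho)$ with $\rho^N=1$ and $\rho\ne1$ is a representation of $\Delta$, on which $-1$ acts as $-1$. Its elements are classes of algebraic numbers which have absolute value $1$ at all places not above $p$. By Kronecker's theorem, the valuations above $p$ embed it in the minus part $\Q[\Delta]^-$.

Let $\theta$ be an odd character of $\Delta$, and let the order of $\rho$ be the conductor of $\theta$. By Stickelberger's theorem, the pairing of $\theta$ with the valuations of $\gamma(\rho)$ is a nonzero multiple of the first Bernoulli number of a primitive odd character, hence is nonzero. So the embedding is onto. Taking $N$ divisible enough and passing to invariants, we find that $\Q\otimes J_E$ is the direct sum of the line spanned by $[p]$ and of a copy of $\Q[\Gal(E_0/\Q)]^-$. The latter has dimension $r_2(E_0)$, and the proof of Theorem \ref{D} is complete.

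\end{document}
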